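\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fm{\mathfrak m}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[The lower central series of the pure cactus group]{The lower central quotients of the pure cactus group are determined by its Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute every quotient of the lower central series of the pure cactus group $\Gamma_{n+1}$, torsion included. The $k$th quotient is $\Z^{r_k}\oplus(\Z/2\Z)^{e_k}$, where $r_k$ and $e_k$ are given by product formulas in the rational and mod 2 Poincar\'e polynomials. We also show that $\Gamma_{n+1}$ can be combed: deleting a strand is a split surjection with free kernel.
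\end{abstract}

\maketitle

\section{Introduction: the cactus groups and their lower central series.}

Let $n\geq 2$. The \emph{cactus group} $J_n$ is generated by involutions $s_{p,q}$, with $1\leq p<q\leq n$, subject to
\[
\begin{array}{rcll}
s_{p,q}s_{m,r}s_{p,q}&=& s_{m,r} &\quad \text{for } [p,q] \text{ and } [m,r] \text{ disjoint},\\
s_{p,q}s_{m,r}s_{p,q}&=& s_{p+q-r,\, p+q-m} &\quad \text{for } [m,r] \subset [p,q].
\end{array}
\]
Letting $s_{p,q}$ reverse the interval $[p,q]$ maps $J_n$ onto the symmetric group, with kernel the \emph{pure cactus group} $\Gamma_{n+1}$. The manifold $M_{n+1}=\overline{\mathcal M}_{0,n+1}(\mathbb R)$ of stable real rational curves with $n+1$ marked points is a $K(\Gamma_{n+1},1)$; see \cite{DJS1,DJS2,De}. By \cite{EHKR}, its rational Poincar\'e polynomial is
$$P_n(t)=(1+(n-2)^2t)(1+(n-4)^2t)\cdots,$$
the product being taken over the positive terms of $n-2,n-4,\ldots$ Its mod 2 Poincar\'e polynomial $Q_n(t)$ is given by Keel's recursion \cite{Ke}:
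$$Q_2=1,\qquad Q_{n+1}=(1+t)Q_n+\frac t2\sum_{j=2}^{n-1}\binom{n+1}{j}Q_jQ_{n+1-j}.$$

The lower central quotients $\gamma_k/\gamma_{k+1}$ of the pure braid group are free abelian, and their ranks can be read off the Poincar\'e polynomial \cite{Ko,FR}. Etingof, Henriques, Kamnitzer and Rains \cite{EHKR} made a series of conjectures about the corresponding picture for $\Gamma_{n+1}$. Mostovoy \cite{Mo} proved that the $\gamma_k$ intersect trivially. Khoroshkin and Willwacher \cite{KW} determined the quotients rationally, and also discuss them with 2 inverted. These results leave aside the 2-torsion, which is already present in the abelianization.

\medskip

Here we determine the quotients completely. We prove that
$$\gamma_k\Gamma_{n+1}/\gamma_{k+1}\Gamma_{n+1}\;\cong\;\Z^{r_k}\oplus(\Z/2\Z)^{e_k},$$
where $e_0=0$ and
\begin{equation}\label{formula}
\prod_{k\geq1}(1-t^k)^{r_k}=P_n(-t),\qquad \prod_{k\geq1}(1-t^k)^{e_k-e_{k-1}}=\frac{Q_n(-t)}{P_n(-t)}.
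\end{equation}
The first values of $(r_k,e_k)$ are as follows:
\[
\begin{array}{c|cccc}
 &k=1&k=2&k=3&k=4\\ \hline
\Gamma_5&(4,1)&(6,4)&(20,19)&(60,85)\\
\Gamma_6&(10,6)&(36,74)&(240,939)&(1620,11695)
\end{array}
\]
We also identify the Lie bracket on the sum of these quotients, and show that the $\gamma_k$ coincide with the integral dimension subgroups. All this follows from a theorem about arbitrary finite complexes with Koszul cohomology. One of its hypotheses is an integral Koszul property of $M_{n+1}$, conjectured in \cite{EHKR} and proved over $\Q$ in \cite{KW}; we verify it over every field by a direct argument.

Our second result is the analogue of Artin's combing of pure braids. Although $M_{n+2}\to M_{n+1}$ is not a fibration for $n\geq3$, we show that the kernel of $\Gamma_{n+2}\to\Gamma_{n+1}$ is a free group. The freeness of the corresponding kernel of Lie algebras was conjectured in \cite{EHKR} and established rationally in \cite{KW}. Related statements for twin groups and their virtual versions can be found in \cite{BKS,NNS}.

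\section{The proofs}

\subsection{The cohomology of $M_{n+1}$.}
A connected graded algebra $A$ over a field $K$ is \emph{Koszul} if $\Tor_i^A(K,K)$ is concentrated in degree $i$ for all $i$. In this case $A$ is quadratic, its Koszul complex is a resolution of $K$, and the quadratic dual $A^!$ has Hilbert series $1/A(-t)$, where $A(t)$ is the Hilbert series of $A$; see \cite{PP}. We use two known facts.

\begin{enumerate}
\item[(A)] The torsion of $H^*(M_{n+1};\Z)$ is killed by 2. The quotient by the torsion has Poincar\'e polynomial $P_n$. It is the skew-commutative ring $\Lambda_n$ on degree one generators $\nu_{ijk}$, antisymmetric in $i,j,k\in\{1,\ldots,n\}$, with the relations $\nu_{ijk}\nu_{ijl}=0$ and
\begin{equation}\label{five}
\nu_{ijk}\nu_{klm}+\nu_{jkl}\nu_{lmi}+\nu_{klm}\nu_{mij}+\nu_{lmi}\nu_{ijk}+\nu_{mij}\nu_{jkl}=0.
\end{equation}
See \cite[Section 2]{EHKR}; the absence of odd torsion is due to Rains \cite{Ra}.
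\item[(B)] The algebra $H^*(M_{n+1};\F_2)$ is isomorphic to $H^{2*}(\overline{\mathcal M}_{0,n+1}(\mathbb C);\F_2)$, by \cite[Section 5]{EHKR}. It is Koszul, since Dotsenko \cite{Do} found a quadratic Gr\"obner basis over $\Z$ for the cohomology of the complex moduli space.
\end{enumerate}

\begin{prop}\label{koszul}
The algebra $\Lambda=\Lambda_n\otimes K$ is Koszul for every field $K$.
\end{prop}

We construct a Koszul filtration in the sense of \cite{CTV}. The counting step is modelled on the basic triangle forests of \cite{EHKR}.

\begin{proof}
Call a graph $\cG$ on $\{1,\ldots,n\}$ \emph{threshold} if, for some linear order of the vertices, its edges $(x<y)$ form an upper set in the componentwise order on pairs. Let $\fa(\cG)\subset\Lambda$ be the ideal generated by the $\nu_T$ such that $T$ is not a triangle of $\cG$. It is zero for the complete graph, and it is the augmentation ideal for the graph with no edges.

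Let $e=(a<b)$ be a minimal edge of $\cG$, and let $N$ be the set of vertices greater than $b$. Then $\cG-e$ is threshold, $N\cup\{a,b\}$ is a clique of $\cG$, and the neighbours of $a$ are exactly the elements of $N\cup\{b\}$. Writing $N=\{c_1,\ldots,c_m\}$, we get a chain
\begin{equation}\label{chain}
\fa(\cG)=\fa_0\subset\fa_1\subset\cdots\subset\fa_m=\fa(\cG-e),\qquad \fa_l=\fa_{l-1}+(\nu_{abc_l}).
\end{equation}
For $c\in N$, form $\cG_c$ from $\cG$ by deleting all edges at $a,b,c$ and then joining each of these three vertices to all of $N-c$. It is a subgraph of $\cG-e$. It is threshold for the order in which $b$ and $c$ are moved to the places right after $a$. (If $x<a$ is adjacent in $\cG$ to $y\notin\{a,b,c\}$, then so is $a$, and hence $y\in N-c$. The other cases are immediate.)

We claim that, for $c=c_l$,
\begin{equation}\label{colon}
\fa(\cG_c)\subseteq(\fa_{l-1}:\nu_{abc}).
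\end{equation}
Let $T$ be a triple which is not a triangle of $\cG_c$. If $T$ contains two of $a,b,c$, then $\nu_{abc}\nu_T=0$. If it contains none, then $\nu_T\in\fa_0$. Otherwise $T=\{s,y,z\}$ with $s\in\{a,b,c\}$, and one of $y,z$, say $y$, is not in $N$. Then $y$ is not adjacent to $a$, so $\fa_0$ contains every generator whose indices include both $a$ and $y$. This settles the case $s=a$. For $s=b$, apply \eqref{five} to $(a,c,b,z,y)$: the first term is $\nu_{acb}\nu_{bzy}$, and each of the other four contains $\nu_{zya}$ or $\nu_{yac}$. For $s=c$, exchange $b$ and $c$.

Let $H(\cG)$ be the Hilbert series of $\Lambda/\fa(\cG)$. By \eqref{colon}, coefficientwise,
\begin{equation}\label{ineq}
H(\cG)\leq H(\cG-e)+t\sum_{c\in N}H(\cG_c),
\end{equation}
with equality only if all the inclusions \eqref{colon} are equalities.

Define $w_j$ by $f(x)=t^{-1/2}\arcsin(t^{1/2}x)=\sum w_jx^j/j!$. Let $h(\cG)$ be the sum, over all partitions of the vertices into cliques $S$ of $\cG$, of $\prod_S w_{|S|}$. The identity $f''=tx(f')^3$ says that, for a set $S$ containing $a$ and $b$,
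$$w_{|S|}=t\sum_{c\in S-\{a,b\}}\ \sum w_{|S_a|}w_{|S_b|}w_{|S_c|},$$
where the inner sum runs over the partitions $S=S_a\sqcup S_b\sqcup S_c$ with $a\in S_a$, $b\in S_b$ and $c\in S_c$. Applying this to the clique that contains both $a$ and $b$, when there is one, we obtain
$$h(\cG)=h(\cG-e)+t\sum_{c\in N}h(\cG_c).$$
Both $H$ and $h$ equal 1 for the graph with no edges, so $H\leq h$ by induction on the number of edges.

The values $h_n$ of $h$ on complete graphs have the exponential generating function $u=e^f$. It satisfies $(1-tx^2)u''=txu'+u$, whence $h_{n+2}=(1+n^2t)h_n$ and $h_n=P_n$. By (A), we have $H=h$ for the complete graph. If $H(\cG)=h(\cG)$, then \eqref{ineq} is an equality and $H(\cG-e)=h(\cG-e)$. Every threshold graph is obtained from the complete graph by successive deletions of minimal edges. Therefore $H=h$ for all threshold graphs, and \eqref{colon} is always an equality.

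Thus there are exact sequences
$$0\to\fa_{l-1}\to\fa_l\to(\Lambda/\fa(\cG_{c_l}))(-1)\to0.$$
Induction on $i$, and for fixed $i$ on the number of generators, shows that $\Tor_i^\Lambda(\fa,K)$ is concentrated in degree $i+1$ for every ideal $\fa$ that occurs in a chain \eqref{chain}. For the augmentation ideal this is the Koszul property.
\end{proof}

\subsection{The graded group ring.}
In this subsection and the next two, $X$ is any connected finite CW complex and $G=\pi_1X$. Up to homotopy, $X$ has a single vertex.

Let $(R,K)$ be one of the pairs $(\Q,\Q)$, $(\F_2,\F_2)$, $(\Z,\F_2)$. Write $I$ for the augmentation ideal of $RG$ and $\fm$ for the kernel of $RG\to K$, and put $\gr RG=\bigoplus\fm^s/\fm^{s+1}$. Let $A=H^*(X;K)$ and $V=H_1(X;K)$. Let $\Delta\colon H_2(X;K)\to V\otimes V$ be dual to the cup product, so that $A^!=T(V)/(\operatorname{im}\Delta)$.

For $R=\Z$ we have $\fm=(2,I)$, and we denote $\gr\Z G$ by $B$. Then $B_1=V\oplus\F_2\pi$, where the central element $\pi$ is the class of 2. Let $\beta$ be the Bockstein in mod 2 homology.

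\begin{lem}\label{ring}
Suppose that $A$ is Koszul. If $R=K$, then $\gr RG=A^!$. If $R=\Z$, then $\pi$ is not a zero divisor in $B$, the quotient $B/\pi B$ is $\gr\F_2G$, and
\begin{equation}\label{B}
B=T(V)[\pi]\big/\big(\Delta h+\pi\,\beta h:\ h\in H_2(X;\F_2)\big).
\end{equation}
\end{lem}

\begin{proof}
Filter the chain complex $C=C_*(\widetilde X;R)$ of the universal cover by the $\fm^sC$. The first page of the spectral sequence is $\cE=\gr RG\otimes H_*(X;K)$, with a differential that is linear over $\gr RG$. It is the sum of the complexes
$$\cE^w=\bigoplus_{s+q=w}\gr_sRG\otimes H_q(X;K).$$
For $R=K$ the differential is the Koszul differential $1\otimes h\mapsto\sum v_i\otimes(a_i\cap h)$, where $v_i$ and $a_i$ are dual bases of $V$ and $A_1$; see \cite[Theorem A]{PS}. For $R=\Z$ there is an extra term $\pi\otimes\beta h$, as one sees by applying the ring maps $\Z G\to\F_2G$ and $\Z G\to\Z$. Since the differential squares to zero, the relations $\Delta h=0$, respectively $\Delta h+\pi\beta h=0$, hold in $\gr RG$.

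We first prove the following:
\begin{equation}\label{star}
\text{if } H_2(\cE^j)=0 \text{ for all } j<w, \text{ then } H_1(\cE^w)=0.
\end{equation}
Put $s=w-1$. A class in $H_1(\cE^w)$ is represented by $z\in\fm^sC_1$ with
$$\partial z\in I\cap\fm^{s+2}=\fm^{s+1}I=\partial(\fm^{s+1}C_1).$$
So we may take $z$ to be a cycle. As $\widetilde X$ is simply connected, $z=\partial y$ for some $y$. If $y\in\fm^iC_2$ with $i\leq s-2$, then $y$ defines a class in $H_2(\cE^{i+2})=0$, and it can be moved into $\fm^{i+1}C_2$ by adding a boundary. Eventually $y\in\fm^{s-1}C_2$, which means that the class of $z$ vanishes.

Let $R=K$. Suppose that the surjection $A^!\to\gr RG$ has a kernel, and let $N\neq0$ be its component of the lowest degree $w$. For $j<w$ the complex $\cE^j$ is a component of the Koszul complex. The complex $\cE^w$ is obtained from such a component by dividing the term of homological degree zero by $N$. Hence $H_1(\cE^w)\cong N$, contradicting \eqref{star}.

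Let $R=\Z$. The algebra $B/\pi B$ is a quotient of $A^!$ and maps onto $\gr\F_2G=A^!$. So it equals $A^!$, and $\cE/\pi\cE$ is the Koszul complex. Suppose that $\pi$ is injective on $B_s$ for $s<w$, and let $N$ be its kernel on $B_w$. Multiplication by $\pi$ gives quasi-isomorphisms
$$\F_2=\cE^0\to\cE^1\to\cdots\to\cE^w\qquad\text{and}\qquad \cE^w/N\to\cE^{w+1},$$
because these maps are injective with acyclic cokernels. In particular $H_1(\cE^{w+1})$ is the kernel of $N\to H_0(\cE^w)$. The augmentation $B\to\F_2[\pi]$ identifies $H_0(\cE^w)$ with $\F_2\pi^w$, and it kills $N$ since $\F_2[\pi]$ is a domain. Thus $H_1(\cE^{w+1})\cong N$, and $N=0$ by \eqref{star}.

Finally, the surjection from the right-hand side of \eqref{B} onto $B$ is an isomorphism modulo $\pi$. Since $\pi$ is not a zero divisor in $B$, it is an isomorphism.
\end{proof}

\subsection{The lower 2-central series.}
Let $\lambda_1=G$ and $\lambda_{k+1}=\lambda_k^2[\lambda_k,G]$. Then $\fh=\bigoplus\lambda_k/\lambda_{k+1}$ is a graded Lie algebra over $\F_2$, with $\fh_1=V=H_1(X;\F_2)$. Squaring induces a map $\sigma\colon\fh_1\to\fh_2$ and, for $k\geq2$, linear maps $\pi\colon\fh_k\to\fh_{k+1}$. The commutator identities give
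\[
\sigma(x+x')=\sigma x+\sigma x'+[x,x'],\quad [\sigma x,y]=\pi[x,y]+[x,[x,y]],\quad [\pi z,y]=\pi[z,y]
\]
for $x,x'\in\fh_1$, $y\in\fh$ and $z\in\fh_{\geq2}$. This is Lazard's mixed Lie algebra. Labute and Min\'a\v{c} \cite{LM} studied it, with its enveloping algebra over $\F_2[\pi]$, for mild pro-2 groups; the next lemma is in the spirit of their work.

The assignment $g\mapsto g-1$ induces a Lie algebra map $\fh\to B$. Since $g^2-1=2(g-1)+(g-1)^2$, this map commutes with $\pi$ on $\fh_{\geq2}$ and sends $\sigma x$ to $x^2+\pi x$.

\begin{lem}\label{twocentral}
Suppose that $A=H^*(X;\F_2)$ is Koszul, and define $\kappa_k$ by $\prod_k(1-t^k)^{\kappa_k}=A(-t)$. Then $\fh\to B$ is injective and $\dim\fh_k=\kappa_1+\cdots+\kappa_k$.
\end{lem}

\begin{proof}
Let $\bar\fh$ be the quotient of $\fh$ by the ideal $\pi\fh_{\geq2}$. The elements $x^2-\sigma x$, with $x\in V$, are central in the enveloping algebra $U(\bar\fh)$ and depend additively on $x$. Let $W$ be the quotient of $U(\bar\fh)$ by these elements; it is generated by $V$. By the Poincar\'e--Birkhoff--Witt theorem, $W$ has a basis of ordered monomials in a homogeneous basis of $\bar\fh$, in which the basis vectors of $V$ occur with exponent at most one. Hence $\bar\fh$ embeds in $W$, and the Hilbert series of $W$ is
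\begin{equation}\label{W}
(1+t)^{\dim V}\prod_{k\geq2}(1-t^k)^{-\dim\bar\fh_k}.
\end{equation}

The map $\fh\to B$ induces a surjection $W\to B/\pi B=\gr\F_2G$. The groups $\lambda_2$ and $\lambda_3$ are the second and third mod 2 dimension subgroups of $G$. By Jennings' theorem \cite{Je,Qu}, the degree two component of $\gr\F_2G$ therefore has dimension $\binom{\dim V}2+\dim\fh_2$, as does $W_2$. So our surjection is bijective in degree two. Its target is quadratic by Lemma~\ref{ring}, and its source is generated by $V$, so it is an isomorphism. Comparing \eqref{W} with $1/A(-t)$ and using $1+t=(1-t^2)/(1-t)$, we find
$$\dim V=\kappa_1,\qquad\dim\bar\fh_2=\kappa_1+\kappa_2,\qquad \dim\bar\fh_k=\kappa_k\quad(k\geq3).$$

We have also shown that $\bar\fh$ embeds in $B/\pi B$. So an element of $\fh$ that vanishes in $B$ has the form $\pi z$ with $z\in\fh_{\geq2}$. As $\pi$ is not a zero divisor in $B$, the element $z$ vanishes in $B$ as well. By induction on the degree, $\fh\to B$ is injective. It follows that $\pi$ is injective on $\fh_{\geq2}$, and $\dim\fh_k=\dim\bar\fh_2+\cdots+\dim\bar\fh_k$ for $k\geq2$.
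\end{proof}

\subsection{The lower central series.}
Let $\fg=\bigoplus\gamma_k/\gamma_{k+1}$ be the graded Lie ring of $G$. Let $\Lambda$ be the quotient of $H^*(X;\Z)$ by its torsion, and $H$ the quotient of $H_1(X;\Z)$ by its torsion. The \emph{holonomy Lie ring} $L$ is the free Lie ring on $H$ modulo the image of the map $H_2(X;\Z)\to\bigwedge^2H$ dual to the cup product. Write $P$ and $Q$ for the rational and mod 2 Poincar\'e polynomials of $X$.

\begin{thm}\label{general}
Suppose that the torsion of $H_1(X;\Z)$ is killed by $2$, that $\Lambda\otimes K$ is Koszul for every field $K$, and that $H^*(X;\F_2)$ is Koszul. Then:
\begin{enumerate}
\item $\fg_k\cong\Z^{r_k}\oplus(\Z/2\Z)^{e_k}$, where $e_0=0$ and
$$\prod_{k\geq1}(1-t^k)^{r_k}=P(-t),\qquad \prod_{k\geq1}(1-t^k)^{e_k-e_{k-1}}=Q(-t)/P(-t);$$
\item the quotient of $\fg$ by its torsion is $L$, and $\fg$ is isomorphic to the Lie subring of $L\times B$ generated by the image of $H_1(X;\Z)$, with $B$ given by \eqref{B};
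\item $\gamma_k=G\cap(1+I^k)$ for all $k$, where $I$ is the augmentation ideal of $\Z G$.
\end{enumerate}
\end{thm}

\begin{proof}
Define $r_k$ by the first formula in (1). For every field $K$, the enveloping algebra of $L\otimes K$ is $(\Lambda\otimes K)^!$, whose Hilbert series is $1/P(-t)$. Hence $L_k\otimes K$ has dimension $r_k$ for all $K$, and $L_k\cong\Z^{r_k}$. The group $\fg_k$ also has rank $r_k$, by Lemma~\ref{ring} and Quillen's isomorphism $\gr\Q G=U(\fg\otimes\Q)$ from \cite{Qu}.

Let $\mathfrak e\subset\fg$ be the ideal generated by the torsion of $\fg_1$; it is killed by 2. The standard exact sequence $H_2(X;\Z)\to\bigwedge^2\fg_1\to\fg_2\to0$ gives a surjection $L\to\fg/\mathfrak e$. Since $L$ is torsion-free and the ranks agree, it is an isomorphism. Thus $\mathfrak e$ is the torsion of $\fg$, and $\fg_k\cong\Z^{r_k}\oplus(\Z/2\Z)^{e_k}$ for some numbers $e_k$.

To find them, we count the elements of $G/\lambda_{k+1}$ in two ways. Fix $k$, and for $1\leq i\leq k+1$ put
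$$R_i=\gamma_i^{\,2^{k+1-i}}\gamma_{i+1}^{\,2^{k-i}}\cdots\gamma_k^{\,2}\,\gamma_{k+1},$$
where $\gamma_j^{\,m}$ is the subgroup generated by the $m$th powers of elements of $\gamma_j$. Then $\lambda_{k+1}=R_1$; see \cite[VIII.1.5]{HB}. We claim that
\begin{equation}\label{intersect}
\gamma_i\cap\lambda_{k+1}=R_i.
\end{equation}
Assume this for some $i\leq k$, and put $s=k+1-i\geq1$. The Hall--Petrescu formula \cite[VIII.1.1]{HB} shows that $(gh)^{2^s}\equiv g^{2^s}h^{2^s}$ modulo $R_{i+1}$ for $g,h\in\gamma_i$. So each element of $R_i$ has the form $g^{2^s}y$ with $g\in\gamma_i$ and $y\in R_{i+1}$. If it lies in $\gamma_{i+1}$, then the class of $g$ in $\fg_i$ is torsion, and therefore $g^2\in\gamma_{i+1}$. Hence $g^{2^s}=(g^2)^{2^{s-1}}\in R_{i+1}$. This proves \eqref{intersect} for $i+1$.

By \eqref{intersect}, the lower central quotients of $G/\lambda_{k+1}$ are the groups $\fg_i/2^{k+1-i}\fg_i$ with $i\leq k$. Therefore
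$$\log_2|G/\lambda_{k+1}|=\sum_{i\leq k}\big((k+1-i)r_i+e_i\big).$$
Subtracting the same formula for $k-1$ gives $\dim\fh_k=e_k+r_1+\cdots+r_k$. Lemma~\ref{twocentral} now yields $e_k-e_{k-1}=\kappa_k-r_k$, which proves (1).

The case $i=k$ of \eqref{intersect} says that $\fg_k/2\fg_k$ embeds in $\fh_k$, and hence in $B$. As $\mathfrak e\cap2\fg=0$, the map $\fg\to L\times B$ is injective. This proves (2).

Finally, suppose that $g\in\gamma_k$ and $g-1\in I^{k+1}$. The class of $g$ vanishes in $\gr\Q G$, and hence in $L$ by Quillen's theorem. It also vanishes in $B$, because $I\subset\fm$. By (2), $g\in\gamma_{k+1}$. Statement (3) follows by induction on $k$.
\end{proof}

By (A), (B) and Proposition~\ref{koszul}, the manifold $M_{n+1}$ satisfies the hypotheses of Theorem~\ref{general}. This gives our main result.

\begin{thm}
For all $n\geq2$ and $k\geq1$, the $k$th lower central quotient of $\Gamma_{n+1}$ is $\Z^{r_k}\oplus(\Z/2\Z)^{e_k}$, with $r_k$ and $e_k$ defined by \eqref{formula}. The graded Lie ring of $\Gamma_{n+1}$ is described by Theorem~\ref{general}(2), and the lower central series of $\Gamma_{n+1}$ coincides with its integral dimension series.
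\end{thm}

\begin{rem}
Godelle \cite{Go} points out that it was not known whether the whole group $J_n$ is residually nilpotent. For $n\geq6$ it is not. Conjugation by $g=s_{1,4}s_{3,6}$ permutes the commuting involutions $s_{1,2}$, $s_{3,4}$, $s_{5,6}$ cyclically. Their pairwise products generate a Klein four-group $E$ with $[E,g]=E$, so $E$ lies in every $\gamma_kJ_n$.
\end{rem}

\subsection{The combing.}
The universal cover $\widetilde M$ of $M_{n+1}$ is tiled by associahedra, which we call \emph{chambers}, and the dual cube complex is CAT(0) \cite{DJS1}. The facets of a chamber correspond to the edges at a vertex of this complex. Facets that intersect pairwise have a common point. The facets dual to the edges of one hyperplane form a \emph{wall}.

Forgetting the last marked point defines a map $M_{n+2}\to M_{n+1}$. On fundamental groups, it deletes the corresponding strand.

\begin{thm}
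The homomorphism $\Gamma_{n+2}\to\Gamma_{n+1}$ is a split surjection. Its kernel is a free group, with one basis element for each wall of $\widetilde M$ and one more. In particular, $\Gamma_{n+1}$ is an iterated semidirect product of $n-2$ free groups.
\end{thm}

\begin{proof}
The map $M_{n+2}\to M_{n+1}$ is the real locus of the universal curve. Each marked point gives a section, and the fibres are trees of circles. Let $Y\to\widetilde M$ be the pull-back of this family, so that the kernel in question is $\pi_1Y$. Write $Y_S$ for the part of $Y$ over a subset $S\subset\widetilde M$.

We first describe $Y_C$ for a closed chamber $C$. Each facet $F$ of $C$ singles out one node in every fibre over $F$. Near this node the family is given by $xy=\tau$, where $\tau$ is a local equation of $F$ with $\tau\geq0$ on $C$. Locally, $Y_C$ thus consists of the two quadrants $x,y\geq0$ and $x,y\leq0$, which meet along $x=y=0$. Pull the two quadrants apart at all the nodes. Since $x-y$ and $\tau$ are coordinates on each quadrant, the result is a circle bundle $Z\to C$. We recover $Y_C$ from $Z$ by identifying two sections over each facet, and all these sections are disjoint. Up to homotopy, each identification can be replaced by attaching a tube $F\times[0,1]$ along its two ends. This description restricts to any union of faces of $C$. It shows that $\pi_1Y_C$ is free, with one generator for the circle and one for each facet.

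Now list the chambers as $C_0,C_1,\ldots$, in non-decreasing order of their distance from $C_0$ in the dual graph. Let $C=C_i$ with $i>0$. Let $D$ be the union of the facets of $C$ whose walls separate $C$ from $C_0$. In a CAT(0) cube complex, the edges at a vertex that lead towards the base vertex span a cube. Hence the facets in $D$ have a common point, and $D$ is contractible. Moreover,
$$C\cap(C_0\cup\cdots\cup C_{i-1})=D.$$
Indeed, each facet in $D$ is shared with an earlier chamber. Conversely, an earlier chamber that meets $C$ is no farther from $C_0$ than $C$ is, so some wall through their common face separates $C$ from $C_0$.

Suppose that a facet $F$ meets $D$. Then $F$ and the facets in $D$ that it meets intersect pairwise, so they have a common point, and $F\cap D$ is contractible. Consequently, $Y_D$ is included by a homotopy equivalence into the union of $Z$ with the tubes of those facets that meet $D$. Each remaining tube adds a free generator. So $\pi_1Y_C$ is the free product of $\pi_1Y_D$ and a free group on the facets of $C$ disjoint from $D$.

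By van Kampen's theorem, passing from $Y_{C_0\cup\cdots\cup C_{i-1}}$ to $Y_{C_0\cup\cdots\cup C_i}$ adds the same free factor to the fundamental group. In the limit, $\pi_1Y$ is free.

It remains to count the generators. The carrier of a hyperplane is convex. It therefore has a unique vertex nearest to the base vertex, and this is its only vertex from which no edge of the carrier leads towards the base vertex. So a facet $F$ of $C$ is disjoint from $D$ exactly when $C$ is the chamber nearest to $C_0$ among those with a facet in the wall of $F$. Thus each wall contributes exactly one generator, and the circle over $C_0$ contributes one more. The last assertion follows by induction, since $\Gamma_3$ is trivial.
\end{proof}

\end{document}
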